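# Perfect sampling for every concave weight in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pettie and Wang showed that every Bernstein function $G$ has a perfect $G$-sampler using $O(\log n)$ bits on incremental streams. They conjectured that no other function has one. We disprove this by constructing such a sampler for every nondecreasing concave $G$. The space bound is worst-case and optimal, and the sampler never reports failure. The construction uses the marked urn of Durieu and Wang, and their idea of recording the cluster of times at which the top mark occurs.

## 1. Problem and results

A vector $x\in[0,\infty)^n$, initially zero, receives updates $(v,\Delta)$, each adding $\Delta>0$ to $x_v$. Given $G$ with $G(0)=0$, a *$G$-sampler* reads the stream once and should return $v$ with probability
$$q_v=\frac{G(x_v)}{\sum_uG(x_u)}.$$

We use the random oracle model, as in [2]. The algorithm can reread a fixed table of independent uniform variables and can draw fresh ones. Computation during an update or query, including real arithmetic, is free. Space is the number of bits kept between updates. The stream is nonempty and fixed in advance, and its length is unknown to the algorithm.

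For $N\ge2$, an *$N$-stream* has $n\le N$, real increments $\Delta\ge1$, and total mass at most $N$. After a change of unit, this covers all streams of $\mathrm{poly}(n)$ updates with sizes between $1/\mathrm{poly}(n)$ and $\mathrm{poly}(n)$, with $N=\mathrm{poly}(n)$.

### Previous results

Reservoir sampling handles $G(z)=z$, and min-hashing handles $G(z)=\mathbf 1_{z>0}$. Cohen [3] and Cohen and Geri [4] treated the caps $\min(z,T)$ and general concave functions, with sampling weights correct up to a constant factor.

Jayaram, Woodruff and Zhou [5] gave samplers that fail with probability $\delta$ and are exact otherwise. For several robust losses these use $O(\log n\log(1/\delta))$ bits. Perfect samplers that also allow deletions, for powers [6] and for caps and logarithms [7], use at least order $\log^2n$ bits.

Pettie and Wang [2] gave a two-word sampler with no failure for every *Bernstein function*
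$$G(z)=c_0\mathbf 1_{z>0}+c_1z+\int_0^\infty(1-e^{-rz})\,\rho(dr),\qquad c_0,c_1\ge0,\ \rho\ge0.$$
They conjectured the converse.

> **Conjecture [2].** If an $O(\log n)$-bit algorithm in the random oracle model returns each $v$ with probability $q_v\pm1/\mathrm{poly}(n)$ on incremental streams, then $G$ is a Bernstein function.

Here failure counts as error. For general concave $G$, combining the methods above with rejection sampling gives error $\eta$ in $O(\log(N/\eta)\log(1/\eta))$ bits. At the accuracy of the conjecture this is $O(\log^2n)$, which I take as the bound to beat. The literature is cited from memory, and I know of no earlier resolution of the conjecture.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $G\not\equiv0$ be nondecreasing and concave on $[0,\infty)$ with $G(0)=0$, and let $0<\eta<1/2$. There is a sampler for $N$-streams that never uses more than $C\log(N/\eta)$ bits, always returns an index, and satisfies
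$$|\mathbb P(\text{output}=v)-q_v|\le\eta\,q_v\quad\text{for every }v.$$

**The conjecture is therefore false.** Take $\eta=1/\mathrm{poly}(n)$ and $G(z)=\min(z,2)$. This $G$ does not agree with any Bernstein function even on the integers, because a Bernstein function with $G(2)=G(3)$ is constant on $(0,\infty)$.

The bound $O(\log n)$ is optimal: after the single update $(v,1)$, the state must determine $v$.

On integer streams, neither concavity nor monotonicity is necessary.

**Theorem 2.** Suppose $G(0)=0$, $G(k)>0$ for integers $k\ge1$, and $G(k+1)-G(k)$ is eventually nonincreasing with limit $0$. Then the conclusion of Theorem 1 holds for streams with integer increments, with $C$ depending on $G$.

This includes the Tukey, Cauchy, Welsch and Geman–McClure losses.

### Method and credit

Durieu and Wang [1] attach heavy-tailed marks to the boxes of an infinite urn. After Poissonization, the top mark lies in a uniformly chosen occupied box. The visits to that box form a Poisson process conditioned to be nonempty. They stress that this cluster carries information which the running maximum loses.

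In this language, the Pettie–Wang sampler keeps only the running maximum and its owner. We also keep the *age of the top cluster*. Reweighting by a function of the age produces every concave $G$. To reweight without failure we need the reciprocal of a normalizing constant, and the main technical step estimates it with bias $2^{-L}$ in $O(L)$ bits.

The weight $g+g'$ used below is a form of Cohen's sample-and-hold estimator [3]. Lemma 6 combines randomized telescoping (McLeish; Rhee and Glynn) with Smolyak's truncation of tensor products. Storing many similar exponents through their offsets comes from distinct-elements sketches (Kane, Nelson and Woodruff; Błasiok). The proofs rely only on standard facts about Poisson processes.

## 2. Reduction to one class of weights

Fix an integer $A\ge2$. A *profile* is a function $w:[0,\infty)\to[1,A]$ which, for some $S\in[1,A]$, is $A$-Lipschitz on $[0,S)$ and constant on $[S,\infty)$. Put
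$$g_w(u)=\int_0^ue^{s-u}w(s)\,ds.$$
This is the unique absolutely continuous solution of $g+g'=w$ with $g(0)=0$. It satisfies $1-e^{-u}\le g_w(u)\le A$.

**Proposition 3.** Let $\mathcal W$ be a set of at most $A$ profiles, and let $\nu$ be a probability measure on $(0,N]\times\mathcal W$. The conclusion of Theorem 1 holds for
$$G(z)=\int g_w(z/T)\,\nu(dT,dw),\tag{1}$$
with $C$ depending only on $A$.

Multiplying $G$ by a constant does not change $q$, so any finite nonzero $\nu$ is also allowed.

**Proof of Theorem 1 from Proposition 3.** Only the values of $G$ on $\{0\}\cup[1,N]$ matter. Make $G$ linear on $[0,1]$ and constant on $[N,\infty)$, which preserves concavity. Its right derivative at $z$ is then $\lambda((z,\infty))$ for a finite nonzero measure $\lambda$ on $[1,N]$. Hence
$$G(z)=\int\min(z/T,1)\,T\,\lambda(dT).$$
Moreover $\min(u,1)=g_w(u)$, where $w(s)=1+s$ for $s<1$ and $w(s)=1$ for $s\ge1$. This is a profile with $A=2$. ∎

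**Proof of Theorem 2 from Proposition 3.** Suppose the increments of $G$ are nonincreasing from $k_0\ge1$ on. Choose $k_1\ge k_0$ with
$$\sigma:=G(k_1+1)-G(k_1)<\min_{1\le k\le k_0}G(k)/k,$$
and put $D(k)=G(k\wedge k_1)-\sigma\,(k\wedge k_1)$.

The increments of $G-D$ are nonnegative and nonincreasing. By the previous proof, $G-D$ has the form (1) on $\{0,1,\dots,\lfloor N\rfloor\}$, with a finite and possibly zero measure.

The sequence $D$ is positive for $1\le k\le k_0$, nondecreasing afterwards, and constant from $k_1$ on. Extend it to a $C^2$ function that is positive on $(0,\infty)$, constant on $[k_1,\infty)$, and has $D'(0)>0$.

For large $\ell\ge1$, the function $D+D'/\ell$ has a positive minimum $\kappa$. Indeed, $D'$ is bounded below by a positive constant near $0$, and $D$ is so bounded elsewhere. Thus
$$w(s)=\kappa^{-1}\big(D(s/\ell)+D'(s/\ell)/\ell\big)$$
is a profile for some $A=A(G)$, and $D(z)=\kappa\, g_w(\ell z)$. Add the two representations. ∎

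The next four sections prove Proposition 3.

## 3. The urn and its top cluster

Independently for each index $v$, the oracle supplies a Poisson process of *boxes* $(\Gamma,T,w)$ with intensity $d\gamma\,\nu(dT,dw)$, $\gamma>0$. We call $v$ the owner of these boxes and $\Gamma$ the key.

Each box carries an independent Poisson process of *balls* on $[0,\infty)$ with rate $1/T$. It is *occupied* if it has a ball in $[0,x_v]$. If its first ball is at $\tau\le x_v$, its *age* is $(x_v-\tau)/T$. The *winner* is the occupied box of least key.

With marks $\Gamma^{-1/\alpha}$ and scale measure proportional to $T^{\beta-1}dT$, the boxes of one owner give the Karlin random sup-measure of [1, (3.1)]. The winner is the box with the top mark.

An update that raises $x_v$ from $y$ to $y+\Delta$ reveals the balls in $(y,y+\Delta]$. Poisson increments are stationary and independent, so the positions of these balls relative to $y$ can be drawn afresh without knowing $y$.

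Put
$$B=\sum_v\int(1-e^{-x_v/T})\,d\nu.$$
Since $1-e^{-1/N}\ge1/(2N)$, every $N$-stream satisfies
$$\frac1{2N}\le B\le N,\qquad q_v\ge\frac1{2AN^2}\ \text{ whenever }x_v>0.\tag{2}$$

**Lemma 4.** The winner's key $\Gamma_*$ is exponential with rate $B$. Its owner $V$, type $(T,w)$ and age $s$ have joint law
$$B^{-1}e^{s-x_v/T}\,\mathbf 1_{0\le s\le x_v/T}\,ds\,\nu(dT,dw).\tag{3}$$
Consequently $W=w(s)$ satisfies
$$\frac{\mathbb E[W\mathbf 1_{V=v}]}{\mathbb EW}=q_v.\tag{4}$$

*Proof.* For any box, $\tau/T$ is standard exponential. By the marking theorem, the occupied boxes form a Poisson process whose intensity is $d\gamma$ times $B$ times the probability measure (3). Taking the point of least key gives the first two claims. Integrating $w(s)$ against (3) gives $\mathbb E[W\mathbf 1_{V=v}]=G(x_v)/B$, and (4) follows. ∎

## 4. Measuring the age without storing the owner

Storing an owner takes $\log_2n$ bits, so we can store only boundedly many. The following *register* recognizes the winner by its rounded key instead.

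For an integer *precision* $b\ge1$, put
$$\delta=\frac{2^{-b}}{6A^2},\qquad R=\lceil\delta^{-3}\rceil,\qquad M=\lceil2(R+1)/\delta\rceil.$$
The *cell* of a box is $\lfloor M\ln\Gamma\rfloor$. Give each box a second independent Poisson process of *ticks*, with rate $R/T$, revealed in the same way as its balls.

The register stores a cell $c$ (initially $+\infty$), the label of a profile $\hat w\in\mathcal W$, and a counter $Q$. A *named* register also stores an index $\hat V$. On update $(v,\Delta)$, find the box of least key among those receiving a ball in this update.

1. If its cell is less than $c$, *reset*. Set $c$, $\hat w$ and $\hat V$ to its cell, profile and owner. Set $Q$ to the number of its ticks in this update that follow its first ball.
2. Otherwise, add to $Q$ all ticks received in this update by boxes in cell $c$.

Then replace $Q$ by $\min(Q,AR)$. Almost surely only finitely many boxes need to be inspected. At a query, the register reports $\hat W=\hat w(Q/R)\in[1,A]$.

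The stored cell is always the winner's cell. We split it into $c\bmod M$ and the *exponent*
$$\lfloor c/M\rfloor=\lfloor\ln\Gamma_*\rfloor.$$
Apart from its exponent and its name, if it has one, the register takes $O_A(b)$ bits.

**Lemma 5.** $\ \mathbb P(\hat V\ne V)+\mathbb E|\hat W-W|\le2^{-b}$.

*Proof.* We exclude three events.

*(i) Another box in the winner's cell has received a ball or a tick.* Given $\Gamma_*=\gamma$, the other occupied keys form a Poisson process of rate $B$ on $(\gamma,\infty)$. The keys of unoccupied boxes that have received a tick form an independent Poisson process. Its rate is at most $RB$, because $1-e^{-Ru}\le R(1-e^{-u})$.

The keys in the cell of $\gamma$ fill an interval of length at most $\gamma(e^{1/M}-1)\le2\gamma/M$. So (i) has probability at most
$$(R+1)B\cdot\frac{2\,\mathbb E\Gamma_*}{M}=\frac{2(R+1)}M\le\delta.$$

Outside (i), the register resets in the update containing the winner's first ball. It never resets again, and it counts only the winner's ticks. Hence $\hat V=V$ and $\hat W=w(\Pi/R)$, where $\Pi$ is the number of ticks the winner has received since its first ball. Capping $Q$ has no effect, since $w$ is constant on $[A,\infty)$.

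*(ii) $|s-S|\le\delta$, where $S$ is the threshold of the winner's profile.* Given $(V,T,w)$, put $u=x_V/T$. By (3), the age has density $e^{s-u}/(1-e^{-u})$ on $[0,u]$. At points $s\ge1/2$ this is at most $1/(1-e^{-1/2})<3$. So (ii) has probability at most $6\delta$.

*(iii) $|\Pi'/R-s'|>\delta$.* Here $s'=\min(s,S+1)$, and $\Pi'\le\Pi$ counts the winner's ticks in the interval of length $s'T$ following its first ball. Given all boxes and balls, $\Pi'$ is Poisson with mean $Rs'$. By Chebyshev's inequality, (iii) has probability at most $(A+1)/(R\delta^2)\le(A+1)\delta$.

Suppose none of these events occurs. If $s<S-\delta$, then $\Pi=\Pi'$ and $\Pi/R<S$, so $|\hat W-W|\le A\delta$. If $s>S+\delta$, then $\Pi/R\ge\Pi'/R>S$, so $\hat W=W$. The quantity in the lemma is therefore at most
$$\delta+A(A+8)\delta+A\delta\le6A^2\delta=2^{-b}.\qquad∎$$

## 5. Estimating a reciprocal at linear cost

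Suppose that for each $b\ge1$ we can obtain independent copies of a random variable $Y_b$, at *cost* $b$ per copy. A *nonadaptive procedure* first chooses a random list of precisions, then obtains one copy for each entry, and finally computes its output. Its cost is the largest possible sum of the list. Nonadaptivity is needed because registers must be allocated before the stream starts.

Summing a geometric series to accuracy $2^{-L}$ in the obvious way uses order $L$ copies of precision $L$, at cost of order $L^2$. The next lemma has linear cost and keeps the output bounded.

**Lemma 6.** Suppose $|\mu|\le1$, $|Y_b|\le1$ and $|\mathbb EY_b-\mu|\le2^{-b}$ for all $b\ge1$. For each integer $L\ge1$ there is a nonadaptive procedure, depending only on $L$ and of cost at most $9L$, whose output satisfies
$$Z\in[\tfrac12,\tfrac32],\qquad\Big|\mathbb EZ-\frac1{1-\mu/32}\Big|\le2^{-L}.$$

*Proof.* Set $Y_0=0$, so that the bias bound also holds for $b=0$.

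We first estimate $\mu^k$ for a fixed $k\in\{1,\dots,L\}$. Put $h=\lceil L/k\rceil+1$ and
$$d_j=\mathbb EY_{(j+1)h}-\mathbb EY_{jh}\qquad(j\ge0).$$
Then $\sum_jd_j=\mu$ and $|d_j|\le2^{1-jh}$.

For $\mathbf j\in\mathbb Z_{\ge0}^k$ write $|\mathbf j|=\sum_ij_i$, and let $\mathcal I_k=\{\mathbf j:|\mathbf j|\le k\}$. This set has $\binom{2k}k\le4^k$ elements. Expanding $(\sum_jd_j)^k$ and using $(h-1)k\ge L$ gives
$$\Big|\mu^k-\sum_{\mathbf j\in\mathcal I_k}\prod_{i=1}^kd_{j_i}\Big|
\le2^k\sum_{|\mathbf j|>k}2^{-h|\mathbf j|}
\le2^k2^{-L}\sum_{\mathbf j}2^{-|\mathbf j|}=4^k2^{-L}.$$

Choose $\mathbf j$ uniformly from $\mathcal I_k$. Using an independent copy for every occurrence of a $Y$, put
$$U_k=|\mathcal I_k|\prod_{i=1}^k\big(Y_{(j_i+1)h}-Y_{j_ih}\big).$$
Then $|U_k|\le8^k$ and $|\mathbb EU_k-\mu^k|\le4^k2^{-L}$. The cost is
$$h(2|\mathbf j|+k)\le3kh\le3(L+2k)\le9L.$$

Now choose a single $k\in\{1,\dots,L\}$ with probability $2^{-k}$, and return $Z=1+16^{-k}U_k$. With the remaining probability return $Z=1$. Then $|Z-1|\le1/2$ and
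$$\mathbb EZ=1+\sum_{k=1}^L32^{-k}\,\mathbb EU_k.$$
The bias is at most $2^{-L}\sum_{k\ge1}8^{-k}+\sum_{k>L}32^{-k}\le2^{-L}$. ∎

**Lemma 7.** Suppose $\xi\in[1,A]$, and copies of $X_b\in[1,A]$ with $|\mathbb EX_b-\xi|\le2^{-b}$ are available at cost $b$. There is a nonadaptive procedure, depending only on $A$ and $L$ and of cost $O_A(L)$, whose output satisfies
$$Z\in[0,2],\qquad|\mathbb EZ-1/\xi|\le2^{-L}.$$

*Proof.* Put $y=1-\xi/A$, $r=4A$ and $t=\lceil\log_2(32r^2)\rceil$. Then $(1-1/A)^r<1/32$, and
$$\frac1\xi=\frac f{1-\mu/32},\qquad\text{where}\quad f=\frac1A\sum_{i=0}^{r-1}y^i,\quad\mu=32y^r.$$
Both $f$ and $\mu$ lie in $[0,1]$.

Take independent copies $y_1,\dots,y_r$ of $1-X_{b+t}/A\in[0,1-1/A]$, and define
$$F_b=\frac1A\sum_{i=0}^{r-1}y_1\cdots y_i,\qquad Y_b=32\,y_1\cdots y_r.$$
These lie in $[0,1]$ and cost $r(b+t)=O_A(b)$. As estimators of $f$ and $\mu$, their biases are at most $r^22^{-b-t}$ and $32r2^{-b-t}$. Both bounds are at most $2^{-b}$.

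Apply Lemma 6 to $(Y_b)$ with parameter $L+2$, and multiply its output by an independent copy of $F_{L+2}$. The product lies in $[0,3/2]$ and has bias at most $\frac52\,2^{-L-2}\le2^{-L}$. ∎

## 6. The sampler: proof of Proposition 3

Put $m=2A$ and $L=\lceil\log_2(12A^2N^2/\eta)\rceil$. For the pair $(V,W)$ of Lemma 4, define
$$p_v=\mathbb P(V=v),\qquad a_v=\mathbb E[(W-1)\mathbf 1_{V=v}],\qquad a=\mathbb EW-1,$$
and let $\xi_i=1+ia/m$ for $0\le i\le m$. The algorithm does not know these quantities.

### Construction

Every register uses its own independent urn.

* Keep $m+1$ named registers of precision $L$, with outputs $(\hat V_i,\hat W_i)$ for $0\le i\le m$.
* For each $i=1,\dots,m$, keep the unnamed registers that Lemma 7 requires to produce an estimate $Z_i$ of $1/\xi_i$. A copy of $X_b$ is $1+(i/m)(\hat W-1)$, taken from a register of precision $b$. Lemma 5 gives the required bias bound.

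The random choices that determine the lists of precisions are read from the oracle.

At a query, accept each candidate $i\in\{1,\dots,m\}$ independently with probability
$$Z_i(\hat W_i-1)/m\in[0,1].$$
Return $\hat V_i$ for the first accepted $i$. If none is accepted, return $\hat V_0$.

### Output law

The $m$ trials are independent. Consider first ideal trials, in which trial $i$ accepts with index $v$ with probability $a_v/(m\xi_i)$, and the default index has law $p$.

Ideal trial $i$ rejects with probability $1-a/(m\xi_i)=\xi_{i-1}/\xi_i$. It is therefore reached with probability $1/\xi_{i-1}$. Since
$$\frac1{m\xi_{i-1}\xi_i}=\frac{i/m}{\xi_i}-\frac{(i-1)/m}{\xi_{i-1}},$$
the ideal output equals $v$ with probability
$$\sum_{i=1}^m\frac{a_v}{m\xi_{i-1}\xi_i}+\frac{p_v}{\xi_m}
=\frac{a_v+p_v}{\mathbb EW}=q_v,$$
where the last step is (4).

The actual trial $i$ accepts with index $v$ with probability $\hat a_v\,\mathbb EZ_i/m$, where $\hat a_v=\mathbb E[(\hat W_i-1)\mathbf 1_{\hat V_i=v}]$. By Lemma 5,
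$$\sum_v|\hat a_v-a_v|\le\mathbb E|\hat W-W|+2A\,\mathbb P(\hat V\ne V)\le2A\,2^{-L}.$$
By Lemma 7, each actual trial is then within total variation distance $5A\,2^{-L}/m$ of the ideal one. The law of $\hat V_0$ is within $2^{-L}$ of $p$. Hence
$$d_{\rm TV}(\text{output law},\,q)\le(5A+1)2^{-L}.\tag{5}$$

### Space

The precisions of all registers sum to $O_A(L)$. In particular there are $J=O_A(L)$ registers. Only $m+1$ are named, so everything except the exponents fits in $O_A(L)$ bits.

Store the exponents $H_1,\dots,H_J$ by writing $H_1,\ H_2-H_1,\ \dots,\ H_J-H_{J-1}$ in signed unary, using $|t|+2$ bits for an integer $t$.

Fix a nonempty prefix of the stream, and condition on the lists of precisions. Let $h_0=-\ln B$ for this prefix, so $|h_0|\le L$ by (2). The encoding has length at most
$$2J+L+2\sum_j|H_j-h_0|.$$
By Lemma 4, $H_j=\lfloor h_0+\ln\mathcal E_j\rfloor$ with independent standard exponentials $\mathcal E_j$. Also
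$$\mathbb Ee^{|\ln\mathcal E_j|/2}\le\mathbb E\mathcal E_j^{1/2}+\mathbb E\mathcal E_j^{-1/2}=\tfrac32\sqrt\pi<e.$$
Thus $\mathbb E\exp\big(\frac12\sum_j|H_j-h_0|\big)\le e^{3J/2}$, and Markov's inequality gives
$$\mathbb P\Big(\sum_j|H_j-h_0|>3J+4L\Big)\le e^{-2L}.$$

Allocate $8J+9L$ bits to the encoding. There are at most $N\le2^L$ prefixes, so the probability that it ever overflows is at most $Ne^{-2L}\le2^{-L}$.

Also store the first index of the stream. If an overflow occurs, discard the registers and answer the query with that index. The space is now $O_A(L)=O_A(\log(N/\eta))$ in the worst case.

### Conclusion

By (5) and the overflow bound, the final output law is within
$$(5A+2)2^{-L}\le6A\,2^{-L}\le\frac{\eta}{2AN^2}$$
of $q$ in total variation. By (2), this is at most $\eta q_v$ whenever $x_v>0$. An index with $x_v=0$ is never returned. This proves Proposition 3, and with it Theorems 1 and 2. ∎

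## 7. Exact sampling and scope

The remaining error can be moved from the output law to the space bound.

**Corollary 8.** Under the hypotheses of Theorem 1 or 2, there is a sampler whose output law is exactly $q$ and which, with probability at least $1-\eta$, uses $O(\log(N/\eta))$ bits throughout.

*Proof.* With probability $1-\eta$, run the sampler above, and call its output law $\tilde q$. Otherwise store the whole stream and sample from $(q-(1-\eta)\tilde q)/\eta$. This vector is determined by the stream, and it is a probability vector because $\tilde q\le(1+\eta)q$. The mixture is $q$. ∎

The results use a random oracle, as the conjecture does, and I have not optimized constants or update time. They do not characterize all functions with $O(\log n)$-bit perfect samplers. In particular, they do not cover $z^p$ for $1<p\le2$ or the Huber loss.
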